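# The birth of a cut at every β: from the first eigenvalue to a macroscopic band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a β-ensemble whose effective potential vanishes at a point outside the support of the equilibrium measure. For every β > 0, any number of bands and any order of vanishing, we determine the law of the eigenvalue counts uniformly over a fixed neighbourhood of the critical parameter. The new band may hold anywhere from zero to a small multiple of N eigenvalues. When it holds o(N), we also determine their joint law in total variation. For a bounded number of eigenvalues the error is O(1/N).

## 1. Introduction and results

### 1.1 Setting

Fix $\beta>0$ and put $b=\beta/2$. Consider the probability density on $\mathbb R^N$ proportional to
$$|\Delta(\lambda)|^\beta e^{-bN\sum_i V_t(\lambda_i)},\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j),\qquad V_t=V+tW .$$

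Write $D(\nu)=-\iint\log|x-y|\,d\nu\, d\nu$. For a nonzero compactly supported signed measure of finite energy and total mass zero, $D(\nu)>0$, and $|\nu(f)|^2\le C_fD(\nu)$ for $f\in C_c^\infty$. The *energy* of a positive measure $\nu$ in a field $Q$ is $\nu(Q)+D(\nu)$, and its *entropy* is $-\int\log(d\nu/dx)\,d\nu$.

Let $\mu=\rho\,dx$ be the equilibrium measure of $V$, and let $U=V-2\int\log|\cdot-y|\,d\mu(y)-\ell\ge0$ be its effective potential. We assume:

1. $V$ is continuous and $V(x)/\log|x|\to\infty$. The support $S$ of $\mu$ is a union of disjoint intervals $S_h=[e_h^-,e_h^+]$, $1\le h\le g$. On $S_h$, $\rho$ is $\sqrt{(x-e_h^-)(e_h^+-x)}$ times a positive analytic function.
2. $V$ is analytic near $S\cup\{0\}$, where $0\notin S$. The function $U$ vanishes exactly on $S\cup\{0\}$, and $U(x)=x^{2p}(1+O(x))$ at $0$. Put $\gamma=1/(2p)$.
3. $W$ is measurable, analytic near $S\cup\{0\}$, and $|W|\le C(1+|V|)$. Moreover $\alpha:=\omega_0(W)-W(0)>0$, where $\omega_x$ is harmonic measure on $S$ seen from $x$.

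The point $0$ is the *outpost*. Its position and the leading coefficient of $U$ have been normalised by an affine map. Assumption 3 covers the chemical potential of [BL], where $W$ is $-1$ near $0$ and $0$ elsewhere. It also covers the change of temperature $W=-V$ of [C, M].

Fix sufficiently small disjoint closed intervals $A_0,A_1,\dots,A_g$ containing $0,S_1,\dots,S_g$ in their interiors. Let $n_h$ be the number of eigenvalues in $A_h$, and put $n=(n_0,\dots,n_g)$ and $K=n_0$. The eigenvalues in $A_0$, listed in random order, form the *colony* $x=(x_1,\dots,x_K)$. Put $\varepsilon^*=(0,\mu(S_1),\dots,\mu(S_g))$.

The *Freud ensemble* $\mathrm{Fr}_K$ has density proportional to $|\Delta(y)|^\beta e^{-bK\sum y_i^{2p}}$ on $\mathbb R^K$. Let $Z_K^F$ be the integral of this function divided by $K!$.

### 1.2 Previous results

- For $\beta=2$ and $t=O(\log N/N)$, Eynard [E] predicted that the colony is a finite Freud ensemble. This was proved by Claeys [C] for $p=1$, and by Mo [M] and Bertola–Lee [BL] for all $p$. The asymptotics of [BL] have error $O(N^{-2\gamma})$, with a scheme for further corrections. For several bands, [BL] leaves a nonvanishing condition unproved at the values of $t$ where $K$ jumps.
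- For $\beta=2$, Bertola–Lee–Mo [BLM] treated colonies of a prescribed size $O(N^{1-\tau})$, $\tau>0$. Their perturbation is constructed from that size and $N$, and can also split the colony into several small cuts.
- For general $\beta$, with $p=1$ and $t=0$, Fan–Guionnet–Song–Wang [FGSW] proved, under a convexity assumption, that $\mathbb P(K\ge1)$ tends to $0$ if $\beta>1$ and to $1$ if $\beta<1$. They left $\beta=1$ open.
- For a fixed regular multi-cut potential, the law of the counts is known for all $\beta$ [S1, BG2]. These results are not uniform as a band disappears.

Our two theorems together cover all $\beta>0$ and all $|t|\le t_0$, with $t_0$ independent of $N$. They concern the eigenvalue law; we do not study the zeros of orthogonal polynomials. Throughout, $t_0$ is small, $N\ge N_0$, and constants do not depend on $N$ or $t$.

### 1.3 Small colonies

Let $\mu_t=\rho_t\,dx$ be the equilibrium measure of $V_t$ on $A_1\cup\dots\cup A_g$. Denote its support by $S^t$, its masses by $\varepsilon_h^t$ and its effective potential by $U_t$.

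Let $G$ and $\omega_x^t$ be the Green function and harmonic measure of $\widehat{\mathbb C}\setminus S^t$. The function $\widetilde G(x,y)=G(x,y)+\log|x-y|$ is smooth on $A_0^2$. For $v\in\mathbb R^g$ with zero sum, let $\kappa_v$ be the signed measure on $S^t$ with masses $v_h$ whose logarithmic potential is constant on each band. Define
$$z_N=\frac{\Gamma(b)(bN)^{1-b}}{(2\pi)^b},\qquad v_h=n_h-N\varepsilon^t_h+\sum_{i=1}^K\omega^t_{x_i}(A_h),$$
$$B(v)=\exp\big\{-bD(\kappa_v)-(1-b)\kappa_v(\log\rho_t)\big\},$$
$$f(n,x)=\frac{z_N^K}{K!}\,B(v)\,|\Delta(x)|^\beta\exp\Big\{-bN\sum_iU_t(x_i)-b\sum_{i,j}\widetilde G(x_i,x_j)+(1-b)\sum_i\omega^t_{x_i}(\log\rho_t)\Big\}.$$

**Theorem 1.** Let $|t|\le t_0$, $\theta=\max(t,0)+\log N/N$ and $\bar K=N\theta/\log(1/\theta)$. Let $\mathbb Q$ be the probability law proportional to $f(n,x)\,dx$ on $\{\sum n_h=N,\ K\le\sqrt N,\ x\in A_0^K\}$. Then
$$d_{TV}\big(\mathrm{Law}(n,x),\mathbb Q\big)\le C\bar K^3/N .$$
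In particular, the error is $O(1/N)$ when $t=O(\log N/N)$.

Put $\hat\rho=e^{\omega_0(\log\rho)}$, and put $\varrho=e^{\widetilde G(0,0)}$ at $t=0$. Let $\Theta_K$ be the sum of $B(v)$ over $n_1+\dots+n_g=N-K$, with all $x_i=0$. For one band, $\Theta_K=1$ and $\varrho=4|e_1^-e_1^+|/(e_1^+-e_1^-)$.

**Corollary.** Let $t=2\gamma s\log N/(\alpha N)$ with $s$ bounded. The law of $(K,(N/K)^\gamma x)$ is within $o(1)$ in total variation of the mixture of the $\mathrm{Fr}_K$ with weights proportional to
$$\mathsf p_K=\big(z_N\hat\rho^{1-b}e^{bN\alpha t}\big)^K\varrho^{-bK^2}(K/N)^{\gamma K(1+b(K-1))}Z_K^F\,\Theta_K,\qquad \mathsf p_0=\Theta_0 .$$
Here $K$ ranges up to a sufficiently large constant. For fixed $s$, put $s_\beta=s+(2p-1)/\beta-p$.

- If $s_\beta\notin\{0,1,2,\dots\}$, then $K=\max(0,\lceil s_\beta\rceil)$ with probability tending to one.
- Otherwise $K\in\{s_\beta,s_\beta+1\}$ with probability tending to one, and both values have probability bounded away from zero.

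Thus for $p=1$, $t=0$ and $1/\beta\notin\mathbb N$, exactly $\lfloor1/\beta\rfloor$ eigenvalues escape. In the case $\beta=1$ left open in [FGSW], $K$ is a nondegenerate Bernoulli variable asymptotically. For one band,
$$\frac{\mathbb P(K=1)}{\mathbb P(K=0)}\longrightarrow\sqrt{\frac{\pi\hat\rho}{2\varrho}} .$$

### 1.4 Large colonies

Let $\mu_{t,\varepsilon}$ minimise the energy in the field $V_t$ among measures on $\bigcup A_h$ with mass $\varepsilon_h$ on $A_h$. Let $\mathcal E_t(\varepsilon)$ and $\mathcal S_t(\varepsilon)$ be its energy and entropy. Let $\mu_F,\mathcal E_F,\mathcal S_F$ be the equilibrium measure of $x^{2p}$ and its energy and entropy. Put
$$\Phi(n)=-bN^2\mathcal E_t(n/N)+(1-b)N\mathcal S_t(n/N),$$
$$c_\beta=\frac{(2\pi)^b(e/b)^{1-b}}{\Gamma(b)},\qquad F_K=c_\beta^{-K}K^{(1-b)K}e^{bK^2\mathcal E_F-(1-b)K\mathcal S_F}Z^F_K .$$
The factor $F_K$ depends only on $K,\beta,p$. With $\Lambda=\log(1/t)$, let
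$$\mathcal D=\Big\{n\in\mathbb R^{g+1}:\ \sum n_h=N,\quad n_0\ge Nt/\Lambda^2,\quad |n-N\varepsilon^*|\le Nt\Lambda\Big\}.$$

**Theorem 2.** Let $(\log N)^4/N\le t\le t_0$.

**(a)** Let $\pi$ be the probability law on $\mathcal D\cap\mathbb Z^{g+1}$ proportional to $F_Ke^{\Phi(n)}$. Then
$$d_{TV}(\mathrm{Law}(n),\pi)\le C\,t^{2\gamma-1}\Lambda^3/N .$$

**(b)** $\Phi$ has a unique maximiser $n^*$ in $\mathcal D$. Its coordinate $K^*=n_0^*$ satisfies $K^*=(1+o(1))\,p\alpha Nt/\Lambda$ as $t\to0$, uniformly in $N$, and
$$\mathbb P(|K-K^*|\ge1)\le Ct^{3\beta\gamma/8}.$$

**(c)** With probability at least $1-C/N$ we have $n\in\mathcal D$ and $|n-n^*|\le\log N$. For such $n$, let $\mathsf T_n$ be the increasing map carrying the normalised restriction of $\mu_{t,n/N}$ to $A_0$ onto $\mu_F$. It continues analytically to an interval which contains the colony with conditional probability $1-O(e^{-cK})$. Extend it arbitrarily outside that interval. Then
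$$d_{TV}\big(\mathrm{Law}((\mathsf T_n(x_i))_i\mid n),\ \mathrm{Fr}_K\big)\le Ct^\gamma\Lambda .$$

So whenever $t\to0$, however slowly, the size of the colony concentrates on two consecutive integers. After a change of coordinate, its whole joint law is that of a Freud ensemble. Part (a) gives a vanishing error even for fixed $t$.

**Method.** The change of variables in §3 and the spectral gap in §4 follow Shcherbina [S2]; see also [BFG]. We also use Johansson's perturbation argument [J] and Stein's method as in [LLW]. Keeping an exact finite-size factor for a small cut appears formally in [MSW]. The main new step is Lemma 3: the transport problem remains analytic, and is even, in a rescaled parameter as the new band collapses. The Schwarz lemma then improves an error $1/K$ to the error in (a).

## 2. Confinement

We use the large deviation principle [AGZ, Theorem 2.6.1]. For continuous $Q$ with $Q/\log|x|\to\infty$, consider the density proportional to $|\Delta|^\beta e^{-bn\sum Q}$ on $\mathbb R^n$. Its empirical measure satisfies an LDP at speed $n^2$, with rate $b$ times the excess energy. Its partition function is $e^{O(n^2)}$.

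The next lemma is a uniform version of a standard estimate, cf. [BG1].

**Lemma 1.** Let $Q\ge1$ be such a field, whose equilibrium measure $\mu_Q$ has bounded density. Let $J$ be an open set containing the zeros of its effective potential, and let $\mathcal U$ be a weak neighbourhood of $\mu_Q$. There is $\eta>0$ with the following property. Suppose $\Psi$ is symmetric and
$$|\Psi(x)-\Psi(x')|\le\eta n\,(Q(x_1)+Q(x_1'))$$
whenever $x,x'$ differ only in the first coordinate. Then, under the density proportional to $|\Delta|^\beta e^{-bn\sum Q+\Psi}$, with probability at least $1-Ce^{-cn}$ all points lie in $J$ and the empirical measure lies in $\mathcal U$.

*Proof.* We have $|\Psi(x)-\Psi(0)|\le C\eta n\sum Q(x_i)$ and $\mathbb E_0e^{(b/2)n\sum Q}\le e^{Cn^2}$. Cauchy–Schwarz and Jensen give $\mathbb P_\Psi(\cdot)\le e^{C\eta n^2}\mathbb P_0(\cdot)^{1/2}$. For small $\eta$, therefore, outside an event of probability $Ce^{-cn^2}$ the measure $\nu=n^{-1}\sum_{i\ge2}\delta_{x_i}$ is as close to $\mu_Q$ as we wish, and $\nu(Q)\le C$.

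Write $u_\nu=2\int\log|\cdot-y|\,d\nu(y)$. For any prescribed $\delta>0$ we may thus assume
$$u_\nu\le u_{\mu_Q}+\delta Q,\qquad \mu_Q(u_\nu)=\nu(u_{\mu_Q})\ge\mu_Q(u_{\mu_Q})-\delta .$$
The first inequality holds on compact sets by upper semicontinuity and continuity of $u_{\mu_Q}$. Near infinity it follows from $u_\nu\le2\log(1+|x|)+C$.

Given the other points, $x_1$ has density proportional to
$$\exp\{-bn(Q-u_\nu-\ell_Q)(x_1)+\Psi(x)-\Psi(0,x_2,\dots,x_n)\}.$$
Off $J$ the effective potential is at least $c_0Q$, so this expression is at most $e^{-bc_0nQ/2}$ there. By Jensen's inequality with respect to $\mu_Q$, its integral is at least $ce^{-C(\delta+\eta)n}$. Take $\delta,\eta$ small and use a union bound. ∎

The lemma also applies to a density restricted to an interval $J'\supset J$, provided projection onto $J'$ does not increase $Q$. Extend $\Psi$ by projecting each coordinate, and note that conditioning on $J'$ only increases the probability of confinement to $J$.

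## 3. Transport to semicircles

Let $\sigma$ be the semicircle law on $[-2,2]$, also identified with its density. Its effective potential is $U_\sigma(y)=y^2/2-1-2\int\log|y-y'|\,d\sigma(y')$. Its entropy is $\mathcal S_\sigma=\log2\pi-\frac12$, and $D(\sigma)=\frac14$.

Write $\chi[y,y']$ for the divided difference of a function $\chi$, and set
$$T_k(z+z^{-1})=z^k+z^{-k},\qquad P_k=T_k'/k,\qquad \Xi\chi(y)=y\chi(y)-2\int\chi[y,y']\,d\sigma(y').$$
The $P_k$, $k\ge1$, are orthonormal in $L^2(\sigma)$, and
$$P_k[y,y']=\sum_{l=1}^{k-1}P_l(y)P_{k-l}(y'),\qquad \Xi P_k=T_k. \tag{1}$$

Let $\zeta_h^*$ be the increasing map carrying $\sigma$ to $\mu|_{S_h}/\varepsilon_h^*$. Let $\varphi^*$ carry $\sigma$ to $\mu_F$, whose density is a positive polynomial times a square root. These maps are analytic near $[-2,2]$ with positive derivative. At an edge this holds because each distribution function is the $3/2$ power of an analytic local coordinate.

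Let $\Omega_j$ be the interior of the ellipse $\{z+z^{-1}:|z|=R^j\}$, and let $I=\overline{\Omega_1}\cap\mathbb R$. Fix $R>1$ so close to $1$ that:

- these maps are analytic on $\overline{\Omega_{11}}$, with divided differences of positive real part;
- the sets $\zeta_h^*(\overline{\Omega_{11}})$ and a disc about $0$ lie in disjoint vertical strips, and $V,W$ are analytic on these sets.

The intervals $A_h$ are chosen after $R$, with $A_h$ in the interior of $\zeta_h^*(I)$ for $h\ge1$.

The operator $\Xi:H^\infty(\Omega_j)\to H^\infty(\Omega_j)/\mathbb C$ is an isomorphism. Its inverse integrates the divided difference against the arcsine law, as one checks on the $T_k$.

### 3.1 An exact identity

For increasing analytic maps $\zeta_h$ on $I$ with disjoint images, put
$$L_{hh}(y,y')=\log\zeta_h[y,y'],\qquad L_{hh'}(y,y')=\log|\zeta_h(y)-\zeta_{h'}(y')|\quad(h\ne h').$$
Logarithms of absolute values are continued analytically where needed. Given a field $Q$ and masses $\varepsilon_h$, consider the equations
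$$Q(\zeta_h(y))-2\sum_{h'}\varepsilon_{h'}\int L_{hh'}(y,y')\,d\sigma(y')-\varepsilon_h\Big(\frac{y^2}2-1\Big)=\ell_h, \tag{2}$$
with unknown constants $\ell_h$. For $\mu_\zeta=\sum\varepsilon_h\zeta_{h*}\sigma$ they say that
$$Q-2\int\log|\cdot-y|\,d\mu_\zeta(y)-\ell_h=\varepsilon_hU_\sigma\circ\zeta_h^{-1}\quad\text{on }\zeta_h(I).$$
So $\mu_\zeta$ minimises the energy on $\bigcup\zeta_h(I)$ with the prescribed masses. Its energy and entropy are
$$\mathcal E=\mu_\zeta(Q)-\sum\varepsilon_h\varepsilon_{h'}\iint L_{hh'}\,d\sigma\, d\sigma+\tfrac14\sum\varepsilon_h^2,\qquad \mathcal S=\sum\varepsilon_h\big(\mathcal S_\sigma+\sigma(\log\zeta_h')-\log\varepsilon_h\big). \tag{3}$$

Now let $\varepsilon_h=n_h/N$. Under $\mathbf P$, let the $Y_h\in\mathbb R^{n_h}$ be independent Gaussian β-ensembles, with densities proportional to $|\Delta|^\beta e^{-bn_h\sum y_i^2/2}$. Let $Z^G_{n_h}$ be the normalising integral divided by $n_h!$. Let $\mathcal I$ be the event that all points lie in $I$. Put
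$$M_h=\sum_i\delta_{Y_{h,i}}-n_h\sigma,\qquad \mathfrak g_n=Z_n^Ge^{3bn^2/4+(1-b)n(\log n-\mathcal S_\sigma)},$$
$$H=b\sum_{h,h'}\iint L_{hh'}\,dM_h\,dM_{h'}+(1-b)\sum_hM_h(\log\zeta_h').$$
The substitution $\lambda_{h,i}=\zeta_h(Y_{h,i})$ turns the measure $(\prod n_h!)^{-1}|\Delta(\lambda)|^\beta e^{-bN\sum Q}d\lambda$ on $\prod\zeta_h(I)^{n_h}$ into
$$N^{-(1-b)\sum n_h}\Big(\prod_h\mathfrak g_{n_h}\Big)e^{-bN^2\mathcal E+(1-b)N\mathcal S}\;e^H1_{\mathcal I}\,d\mathbf P. \tag{4}$$

To see this, note that the Vandermonde factor and the Jacobian produce $b\sum L+(1-b)\sum\log\zeta'$ in the exponent. The first sum is over all ordered pairs of points, including the diagonal. Insert $\sum_i\delta_{Y_{h,i}}=n_h\sigma+M_h$. By (2), the terms linear in $M_h$ coming from $L$ and $Q$ add up to $-bn_hM_h(y^2/2)$. The deterministic terms are given by (3).

Mehta's integral is $Z_n^G=(2\pi)^{n/2}(bn)^{-n/2-bn(n-1)/2}\prod_{j=1}^n\big(\Gamma(jb)/\Gamma(b)\big)$. With Stirling's formula it gives
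$$\mathfrak g_{n+1}/\mathfrak g_n=c_\beta\,(1+O(1/n)). \tag{5}$$

### 3.2 Solving the equations

**Lemma 2.** Let $Q$ be close to $V$ in $H^\infty(\bigcup\zeta_h^*(\Omega_{11}))$, and let $\varepsilon_h$ be close to $\varepsilon_h^*$ for $1\le h\le g$. Then (2) has a unique solution near $\zeta^*$ in $H^\infty(\Omega_{10})^g$. It is analytic in $(Q,\varepsilon)$ and real for real data. The same holds for one component near $(Q,\varepsilon,\zeta)=(x^{2p},1,\varphi^*)$.

*Proof.* The base maps solve (2) on $[-2,2]$ by the Euler–Lagrange equations, and on $\Omega_{10}$ by analyticity. At a solution, the derivative of the left side in the direction $\dot\zeta_h=\zeta_h'\chi_h$ is
$$\varepsilon_h\Xi\chi_h-2\sum_{h'}\varepsilon_{h'}\int\partial_{y'}L_{hh'}(\cdot,y')\chi_{h'}(y')\,d\sigma(y').$$
Here we used the $y$-derivative of (2). Modulo constants this is an isomorphism plus a compact operator, so it has index zero.

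Integrate by parts, and let $Q$ and $\varepsilon$ vary too. On the $h$-th band the linearised equation becomes
$$\dot Q-2\int\log|\cdot-y|\,d\dot\mu(y)=\dot\ell_h,\qquad\text{where }\ \dot\mu=\sum_h\zeta_{h*}\big(\dot\varepsilon_h\sigma-\varepsilon_h(\chi_h\sigma)'\big). \tag{6}$$
If $\dot Q=0$ and $\dot\varepsilon=0$, then $\dot\mu$ has mass zero and constant potential on each band. Hence $D(\dot\mu)=0$, so $\dot\mu=0$ and $\chi=0$. The derivative is therefore invertible, and the analytic implicit function theorem applies. Reality follows from uniqueness. ∎

Differentiating (3) and integrating by parts gives
$$\dot{\mathcal E}=\mu_\zeta(\dot Q)+\sum\ell_h\dot\varepsilon_h,\qquad \dot{\mathcal S}=-\dot\mu\big(1+\log(d\mu_\zeta/dx)\big). \tag{7}$$

We now add the colony, as component $h=0$. Introduce
$$r=\varepsilon_0^\gamma,\qquad w=r^{1-2p}\,(t,\varepsilon-\varepsilon^*)\in\mathbb R^{g+2}.$$
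The coordinate of $w$ corresponding to $\varepsilon_0$ is $r$ itself. Thus $(t,\varepsilon-\varepsilon^*)=r^{2p-1}w$ is an even polynomial function of $w$.

**Lemma 3.** For small $w$, the system (2) with $Q=V_t$ and $0\le h\le g$ has a solution with $\zeta_0=r\varphi$, with the following properties.

- The maps $\varphi,\zeta_1,\dots,\zeta_g$ are analytic in $w$ in a complex ball about $0$. At $w=0$ they equal $\varphi^*,\zeta_1^*,\dots,\zeta^*_g$.
- Replacing $w$ by $-w$ replaces $\varphi(y)$ by $-\varphi(-y)$ and fixes the other maps.
- For real $w$ with $r>0$, $\mu_\zeta=\mu_{t,\varepsilon}$.

*Proof.* For $\varphi$ near $\varphi^*$, solve the band equations by Lemma 2 in the field
$$V_t-2\varepsilon_0\int\log|\cdot-r\varphi(y)|\,d\sigma(y). \tag{8}$$
Call the resulting measure $\mu_B$. Near $0$ write
$$V_t-2\int\log|\cdot-y|\,d\mu_B(y)=\ell+U+\Upsilon .$$
The function $\Upsilon$ is analytic in $(x,t,\varepsilon,r,\varphi)$, regarded as independent variables. It vanishes when $(t,\varepsilon)=(0,\varepsilon^*)$. Substitute $(t,\varepsilon-\varepsilon^*)=r^{2p-1}w$. Then
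$$\widehat Q(x)=r^{-2p}\big(U(rx)+\Upsilon(rx)-\Upsilon(0)\big)$$
is analytic in $(w,\varphi)$, including at $r=0$. At $w=0$ it equals $x^{2p}$ for every $\varphi$.

The remaining equation says that $\varphi$ is the one-component solution of Lemma 2 for $\widehat Q$ with mass one. At $w=0$ that solution does not depend on $\varphi$, so the implicit function theorem solves this equation. The symmetry follows from uniqueness, since $\sigma$ is even and $\varphi^*$ is odd.

It remains to check the variational inequality on $A_0\setminus\zeta_0(I)$. Divide the effective potential there by $\varepsilon_0$ and use the variable $y=x/r$. The result differs from the Freud effective potential by at most $C(|w|+|A_0|)(1+y^{2p})$. The Freud effective potential is at least $c(1+y^{2p})$ on this set. ∎

## 4. The remainder $\mathbf E\,e^H$

### 4.1 One Gaussian ensemble

Consider one ensemble, of size $n$. Fix a smooth cutoff $\chi$ supported in $\Omega_3\cap\mathbb R$ and equal to $1$ near $I^+=\overline{\Omega_2}\cap\mathbb R$. Put
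$$X_k=M(\chi T_k)-(b^{-1}-1)1_{k\text{ even}},\qquad \|x\|_j^2=\sum_{k\ge1}R^{-2jk}x_k^2,\qquad\|\cdot\|=\|\cdot\|_8 .$$
Let $\mathcal H$ be the real Hilbert space with norm $\|\cdot\|$. Let $\xi\in\mathcal H$ have independent centred Gaussian coordinates of variance $k/b$.

There is $\delta_1>0$ such that, for all $n$,
$$\mathbf E\,e^{\delta_1\|X\|_5^2}\le2. \tag{9}$$
Indeed, on the ordered chamber the negative log-density has Hessian at least $bn$. Hence [BoL], for every Lipschitz $\phi$,
$$\mathbf E\,e^{M(\phi)-\mathbf EM(\phi)}\le e^{\|\phi'\|_\infty^2/(2b)}.$$
For $\phi\in C_c^\infty$, $M(\phi)$ converges in law [J], so its mean is bounded in $n$. The uniform boundedness principle on $H^\infty(\Omega_3)$ gives $|\mathbf EX_k|\le CR^{3k}$. Thus $\mathbf E\exp(cR^{-8k}X_k^2)\le2$ for all $k$, and (9) follows by convexity.

When all points lie in $I^+$, Chebyshev expansion gives
$$|M(\phi)|\le C(1+\|X\|_5)\sup_{\Omega_6}|\phi|, \tag{10}$$
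and likewise for functions of two variables, with the factor $1+\|X\|_5$ squared.

**Lemma 4.** For each $\vartheta\in(0,\frac12)$ there is $\delta>0$, and then for each $d$ there is $\eta>0$, such that the following holds. Put
$$q(x)=(1-\vartheta)\sum_{k\le d}\frac{bx_k^2}{2k}+\delta\|x\|^2,\qquad\mathcal O=\mathcal I\cap\{\|X\|\le\eta n\}.$$

(a) $\mathbf E[e^{(1+\delta)q(X)};\mathcal O]\le C$ and $\mathbf E\,e^{q(\xi)}<\infty$.

(b) If $F\in C^2(\mathcal H)$ and $|F|,\|\nabla F\|,\|\nabla^2F\|\le e^q$, then $|\mathbf E[F(X);\mathcal O]-\mathbf EF(\xi)|\le C/n$.

*Proof.* We may assume that $n$ is large.

(a) For $s\in\mathbb R^d$ with $|s|/n$ small, put $\phi=\sum s_kT_k$ and $\psi=b^{-1}\sum s_kP_k$. In $\mathbf E[e^{M(\phi)};\mathcal I]$ substitute $y_i\mapsto y_i+\psi(y_i)/n$. The new variables lie in $I^+$.

Expand the exponent in powers of $1/n$. The term of order $n$ vanishes by (1). The leading term linear in $M$ is $M(\phi-b\Xi\psi)=0$. The deterministic quadratic term is
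$$\sigma(\phi'\psi)-\frac b2\sigma(\psi^2)-\frac b2\iint\psi[y,y']^2\,d\sigma\, d\sigma=\sum\frac{ks_k^2}{2b}.$$
By (10), the rest is $O\big(|s|+|s|^3/n+|s|(1+\|X\|_5)^2/n\big)$. So (9) gives
$$\mathbf E[e^{s\cdot X};\mathcal I]\le C\exp\Big(\sum\frac{ks_k^2}{2b}+C|s|+C|s|^3/n\Big).$$

Apply Markov's inequality with $s_k=bx_k/k$ to each unit cube $x+[0,1)^d$, $x\in\mathbb Z^d$, that $(X_k)_{k\le d}$ can reach on $\mathcal O$. Its probability is at most
$$C\exp\Big(-\sum_{k\le d}\frac{bx_k^2}{2k}+C|x|+C\eta|x|^2\Big).$$
For small $\eta$, summing shows that $\exp\big((1-\vartheta/2)\sum_{k\le d}bX_k^2/(2k)\big)$ has bounded expectation on $\mathcal O$. Hölder's inequality and (9) now give the first claim, with $\delta$ independent of $d$. The second claim is a convergent product of Gaussian integrals.

(b) By dominated convergence it suffices to treat $F$ depending on finitely many coordinates, with constants independent of their number. Let $\mathcal P_\tau$ be the Ornstein–Uhlenbeck semigroup with generator
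$$\mathcal L=\sum_k\big((k^2/b)\partial_k^2-kx_k\partial_k\big).$$
For a coordinate of variance $a=k/b$ and $0\le2\lambda a<1$, Gaussian integration gives $\mathcal P_\tau e^{\lambda x^2}\le(1-2\lambda a)^{-1/2}e^{\lambda x^2}$. Hence $\mathcal P_\tau e^q\le Ce^q$.

By Mehler's formula, each derivative of $\mathcal P_\tau F$ gains a factor $e^{-\tau}$. Integrating in $\tau$ gives a solution of $\mathcal Lu=F-\mathbf EF(\xi)$ with
$$\|\nabla u\|,\ \|\nabla^2u\|\le Ce^q,\qquad|u(x)|\le C\|x\|e^{q(x)}.$$

Let $\mathcal G=(bn)^{-1}\sum_i\big(\partial_i^2+(\partial_i\log\mathfrak p)\partial_i\big)$, where $\mathfrak p$ is the density of $Y$. On $\mathcal I$, a direct computation with (1) gives
$$\mathcal G(u\circ X)=\mathcal Lu(X)+\sum e_k\partial_ku+\sum e_{kl}\partial_k\partial_lu,$$
$$e_k=\frac1n\Big((b^{-1}-1)M(T_k'')+\iint T_k'[y,y']\,dM\,dM\Big),\qquad e_{kl}=\frac{M(T_k'T_l')}{bn}.$$
By (10), $|e_k|\le CR^{7k}(1+\|X\|_5)^2/n$ and $|e_{kl}|\le CR^{7(k+l)}(1+\|X\|_5)/n$. The two sums are therefore at most $Ce^{q(X)}(1+\|X\|_5)^2/n$. By (a), (9) and Hölder, their expectation on $\mathcal O$ is $O(1/n)$.

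Let $\tilde u$ be $u$ times a smooth cutoff equal to $1$ for $\|x\|^2\le\sqrt n$ and to $0$ for $\|x\|^2\ge2\sqrt n$. Integration by parts gives $\mathbf E\,\mathcal G(\tilde u\circ X)=0$. There are no boundary terms because $\mathfrak p$ vanishes at collisions.

By Lemma 1, the complement of $\mathcal I$ contributes at most $n^Ce^{C\sqrt n-cn}$ to this expectation. By (a), (9) and Hölder, the event $\mathcal O\cap\{\|X\|^2>\sqrt n\}$ contributes at most $n^Ce^{-c\sqrt n}$, both to this expectation and to that of $\mathcal Lu(X)$. Hence $\mathbf E[\mathcal Lu(X);\mathcal O]=O(1/n)$. Since $\mathbf P(\mathcal O^c)\le Ce^{-cn}$, this proves (b). ∎

### 4.2 Several ensembles

Expanding the kernels in Chebyshev polynomials expresses $H$, on $\mathcal I$, as a quadratic polynomial in $X=(X_h)_h$. Give such polynomials the norm $\sup_x|H(x)|/(1+\|x\|^2)$. The kernels are bounded and analytic on $\Omega_9^2$, so $H$ depends analytically on the maps.

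Let $H^B$ and $H^F$ be the polynomials for $\zeta^*$ and $\varphi^*$. Let $H^*$ be $H^B$, $H^F$, or $H^F(X_0)+H^B(X_1,\dots,X_g)$. Assume that $n_1,\dots,n_g$ have bounded ratios. No relation with $n_0$ is imposed.

**Proposition 5.** There is $\delta_0>0$ such that, for every complex quadratic polynomial $H$ within distance $\delta_0$ of $H^*$,
$$\mathbf E\big[e^{\operatorname{Re}H+\delta_0\|X\|^2};\mathcal I\big]\le C,\qquad \big|\mathbf E[e^H;\mathcal I]-\mathbf E\,e^{H(\xi)}\big|\le\frac C{\min_h n_h}. \tag{11}$$
Here the $\xi_h$ are independent copies of $\xi$. The function $H\mapsto\mathbf E\,e^{H(\xi)}$ is bounded and analytic, and positive at $H^*$.

*Proof.* First let $H^*$ be $H^B$ or $H^F$, and let $b\mathcal B(x)$ be its quadratic part. Take exponentially decaying sequences $x_h$. Let $\nu_h$ have density $\frac12\sum_kx_{h,k}T_k$ with respect to the arcsine law, so that $\nu_h(T_k)=x_{h,k}$. On $[-2,2]$ we have $\log|y-y'|=-\sum_k T_k(y)T_k(y')/(2k)$. Therefore, with $\zeta_h$ the base maps,
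$$\sum_{h,k}\frac{x_{h,k}^2}{2k}-\mathcal B(x)=D\Big(\sum_h\zeta_{h*}\nu_h\Big)>0\qquad(x\ne0).$$
The form $\mathcal B$ is compact relative to $\sum x_{h,k}^2/(2k)$, and its eigenvectors with nonzero eigenvalue decay exponentially. So its eigenvalues are at most $1-\vartheta$ for some $\vartheta\in(0,\frac12)$.

Take $\delta$ from Lemma 4. Then take $d$ so large that
$$H^*(x)+\tfrac\delta2\|x\|^2\le\sum_hq(x_h)+C, \tag{12}$$
and take the corresponding $\eta$.

Next consider the part of $\mathcal I$ where some $\mathcal O_h$ fails. Put $n'=\sum n_h$, and pass to a subsequence along which the ratios $n_h/n'$ converge. The rate function for the empirical measure $\lambda_h$ of $Y_h$ is at least $bD(\lambda_h-\sigma)$. By Varadhan's upper bound, the expectation of $e^{H^*}$ on this event has exponential rate, at speed $n'^2$, at most
$$\sup\Big\{-bD\Big(\sum_h\frac{n_h}{n'}\zeta_{h*}(\lambda_h-\sigma)\Big)\Big\}.$$
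The supremum is over a compact set of tuples that excludes $(\sigma,\dots,\sigma)$. It is negative by lower semicontinuity of the energy. Since $\|X\|\le Cn'$ on $\mathcal I$, the expectation of $e^{H^*+2\delta_0\|X\|^2}$ on this event is $O(e^{-cn'^2})$ for small $\delta_0\le\delta/8$.

On $\bigcap\mathcal O_h$ the same expectation is bounded, by (12) and Lemma 4(a). For $H^*=H^F+H^B$, use common values of $\vartheta,d,\eta$ and multiply the estimates by independence. This proves the first bound in (11).

For the second bound, we may restrict to $\bigcap\mathcal O_h$ at a cost $O(e^{-c\min n_h^2})$. By (12), $e^H$ and its first two derivatives are bounded by $C\prod_h e^{q(x_h)}$. Replace $X_h$ by $\xi_h$ one component at a time, using Lemma 4(b) for that component and Lemma 4(a) for the others. The last assertion follows from (12) by dominated convergence. ∎

By Hölder, (11) and Lemma 1, restricting the band variables $Y_{h,i}$ to $\zeta_h^{-1}(A_h)$ changes the measure $e^H1_{\mathcal I}\,d\mathbf P$ by $O(e^{-cN})$ in total variation. We use this without further comment.

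## 5. Small colonies

### 5.1 Integrating out the bands

Let $\mathcal E^B(Q,\varepsilon)$ and $\mathcal S^B(Q,\varepsilon)$ be the analytic functions (3) for the bands alone.

By (6) and (7), the Hessian of $\mathcal E^B(V,\cdot)$ at $\varepsilon^*$, in a zero-sum direction $u\neq0$, is $2D(\kappa_u)>0$. So the masses $\varepsilon^t$ at which all $\ell_h$ agree depend analytically on $t$, and so does the solution of (2) describing $\mu_t$. By (6), the function $W-\partial_tU_t|_{t=0}$ is the bounded harmonic extension of $W|_S$. Thus on $A_0$
$$U_t(x)=U(x)-t\big(\omega_x(W)-W(x)\big)+O(t^2). \tag{13}$$

Let $\nu$ be a positive measure on $A_0$ of small mass $|\nu|$. Let $u\in\mathbb R^g$ be small, with $\sum u_h=-|\nu|$. Take the field $Q=V_t-2\int\log|\cdot-x|\,d\nu(x)$ and the masses $\varepsilon^t+u$. Put $\hat\nu=\int\omega_x^t\,d\nu(x)$, and let $\kappa=\kappa_v$ with $v_h=u_h+\hat\nu(A_h)$. We claim that
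$$\mathcal E^B+\nu(V_t)=\mathcal E^t+\nu(U_t)+\iint\widetilde G\,d\nu\, d\nu+D(\kappa)+O\big((|\nu|+|u|)^3\big), \tag{14}$$
$$\mathcal S^B=\mathcal S^t+|\nu|+(\hat\nu-\kappa)(\log\rho_t)+O\big((|\nu|+|u|)^2\big), \tag{15}$$
where $\mathcal E^t,\mathcal S^t$ are the values at $\nu=0$, $u=0$.

By (6), the first variation $\dot\mu$ has masses $u_h$, and $\nu+\dot\mu$ has constant potential on each band. These properties determine $\dot\mu$. The balayage identity
$$\int\log|y-y'|\,d\omega^t_x(y')=\widetilde G(y,x)-G(\infty,x)$$
shows that $\dot\mu=\kappa-\hat\nu$. Now (7) gives (15) and the linear term in (14).

Differentiate (7) once more and use (6). The quadratic term in (14) is $2D(\nu,\dot\mu)+D(\dot\mu)$, where $D(\cdot,\cdot)$ is the bilinear form of $D$. The potential of $\nu-\hat\nu$ is constant on $S^t$, so $D(\kappa,\nu-\hat\nu)=0$. The quadratic term therefore equals
$$D(\kappa)-D(\nu,\hat\nu)-D(\hat\nu,\nu-\hat\nu)=D(\kappa)+\iint\widetilde G\,d\nu\, d\nu .$$
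The remainders are uniform by analyticity. This proves the claim.

Now take $\nu=N^{-1}\sum\delta_{x_i}$ and $u=m/N$, where $m_h=n_h-N\varepsilon_h^t$ for $h\ge1$. Fix a small $\eta>0$. By Lemma 1, if $t_0$ is small, then with probability $1-O(e^{-cN})$ all eigenvalues lie in $\bigcup A_h$ and $K+|m|\le\eta N$.

On this event, (4) applied to the bands and Proposition 5 show that the density of $(n,x)$ is proportional to
$$\frac{|\Delta(x)|^\beta}{K!}N^{(1-b)K}\Big(\prod_{h\ge1}\mathfrak g_{n_h}\Big)e^{-bN^2(\mathcal E^B+\nu(V_t))+(1-b)N\mathcal S^B}\Big(\mathbf E\,e^{H(\xi)}+O(1/N)\Big). \tag{16}$$
The function $\log\mathbf E\,e^{H(\xi)}$ is bounded and Lipschitz in $(Q,\varepsilon)$. Insert (5), (14) and (15), and note that $z_N=(eN)^{1-b}/c_\beta$. The density is then proportional to
$$j(n,x)=f(n,x)\exp O\big((1+K+|m|)^3/N\big). \tag{17}$$

### 5.2 Tails

From now on $v$ is as in §1.3, so $|v-m|\le K$ and $D(\kappa_v)\asymp|v|^2$. By (13), for small $A_0$ and $t_0$,
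$$U_t\ge\tfrac12x^{2p}-2\alpha\max(t,0),\qquad\text{and}\qquad U_t\le2x^{2p}-\tfrac12\alpha t\ \text{ if }t\ge0 .$$
For fixed $\lambda>0$, scaling by $(K/N)^\gamma$ gives
$$\int_{A_0^K}|\Delta|^\beta e^{-\lambda N\sum x_i^{2p}}dx=\exp\big(-b\gamma K^2\log(N/K)+O(K^2+K\log N)\big).$$
The error in the exponent of (17) is at most $C\eta(1+K+|m|)^2$. For small $\eta$ it follows that
$$\int j\,dx\le C\exp\big(-c|m|^2-cK^2\log(N/K)+CKN\theta\big), \tag{18}$$
and, for $t\ge0$,
$$\int j\,dx\ge c\exp\big(-C|m|^2-CK^2\log(N/K)-CK\log N+cKNt\big). \tag{19}$$
The upper bound also holds for $f$ on the support of $\mathbb Q$. Both $j$ and $f$ have total mass at least $c$, as one sees from $K=0$ and $|m|\le g$.

If $C_1\bar K\le K\le\eta N$ and $\theta$ is small, then $K\log(N/K)\ge C_1N\theta$. Take $C_1$ large and sum (18), using also $\bar K=o(N\theta)$ as $\theta\to0$. For both the true law and $\mathbb Q$ we obtain
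$$\mathbb P\big(K>C_1\bar K\ \text{ or }\ |m|>N\theta\big)\le Ce^{-N\theta}\le C/N. \tag{20}$$

### 5.3 Proofs of Theorem 1 and the Corollary

We have $\bar K\ge1$, and we may assume $\bar K^3\le N$. Off the event in (20), formula (17) gives
$$|j-f|\le\frac CN\,(\bar K^3+|v|^3)\,e^{C\theta|v|^2}f .$$
For fixed $K$ and $x$, the weight $f$ depends on $(n_1,\dots,n_g)$ only through $B(v)$. This is a uniformly nondegenerate Gaussian weight, with bounded centre, on a translate of a fixed lattice. Summing first over $(n_1,\dots,n_g)$ therefore gives
$$\sum\int|j-f|\le C\frac{\bar K^3}N\sum\int f .$$
Together with (20), this proves Theorem 1. ∎

In the Corollary, $\bar K$ is bounded, so by (20) only finitely many $K$ matter. For each of them substitute $x=(K/N)^\gamma y$ in $f$. By (13),
$$NU_t(x_i)=Ky_i^{2p}-N\alpha t+o(1),\qquad NU_t(x_i)\ge\tfrac14Ky_i^{2p}-N\alpha t-1 .$$
The other factors, after summation over $(n_1,\dots,n_g)$, are bounded and equicontinuous in $x$. Dominated convergence gives the stated mixture.

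Each $\Theta_K$ is a Gaussian lattice sum of the kind just described, so it is bounded above and below. Hence
$$\mathsf p_{K+1}/\mathsf p_K\asymp N^{1-b+\beta\gamma s-\gamma(1+\beta K)}=N^{\beta\gamma(s_\beta-K)},$$
which proves the remaining claims. ∎

For $\beta=p=1$ we have $z_N=\sqrt N/2$ and $Z_1^F=\sqrt{2\pi}$. This gives the limit stated after the Corollary.

## 6. Large colonies: proof of Theorem 2

Now $Nt\ge\log^4N\ge\Lambda^4$ and $\theta\le2t$. On $\mathcal D$, with $\varepsilon=n/N$, we have $K\ge\log^2N$ and $|w|\le Ct^\gamma\Lambda^3$. So Lemma 3 applies throughout $\mathcal D$.

**Step 1: the counts lie in $\mathcal D$.** Use (19) with $K=\lfloor c_1\bar K\rfloor$ for a small $c_1$, and $|m|\le CK$. It shows that the total mass of $j$ is at least $e^{cN^2t^2/\Lambda}$. By (18), the mass of $\{K<Nt/\Lambda^2\}$ is at most $e^{CN^2t^2/\Lambda^2}$. Combining this with (20) and $|\varepsilon_h^t-\varepsilon_h^*|\le Ct$ gives
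$$\mathbb P(n\notin\mathcal D)\le Ce^{-Nt}. \tag{21}$$

**Step 2: the colony lies in $\zeta_0(I)$.** Condition on $n\in\mathcal D$. The last factor in (16) is bounded above and below, so we may discard it in this step.

By (7), the $x_i$-derivative of the exponent in (16) is
$$-bNU'(x_i)+O\big(N(t+|\varepsilon-\varepsilon^*|)\big).$$
In the variables $y_i=x_i/r$, the density is thus that of $\mathrm{Fr}_K$ times $e^{\Psi_1+\Psi_2}$, restricted to $A_0/r$. Here $\Psi_1=-bN\sum(U(x_i)-x_i^{2p})$, whose $i$-th term is at most $C|A_0|Ky_i^{2p}$ in absolute value, and $|\partial_i\Psi_2|\le CK|w|$.

Apply Lemma 1 with $Q=1+y^{2p}$ and $J$ a fixed neighbourhood of $\operatorname{supp}\mu_F$ whose closure lies in the interior of $\varphi^*(I)$. The colony lies in $\zeta_0(I)$ with conditional probability $1-O(e^{-cK})$.

**Step 3: decoupling.** Let $H_w$ be the polynomial for the maps of Lemma 3. The constant $\log r$ in $L_{00}$ and $\log\zeta_0'$ drops out, because $M_0$ has mass zero. So $H_w$ is analytic in $w$.

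At $w=0$ the kernels $L_{0h}$, $h\ge1$, do not depend on the colony variable, so they drop out as well. Therefore $H_0=H^F+H^B$. By (11),
$$\mathbf E\big[|e^{H_w}-e^{H_0}|;\mathcal I\big]\le C|w| .$$
Under the probability measure proportional to $e^{H_0}1_{\mathcal I}\,d\mathbf P$, the vector $\varphi^*(Y_0)$ has the law $\mathrm{Fr}_K$ conditioned to lie in $\varphi^*(I)$. Also $\mathsf T_n=\varphi^*\circ\zeta_0^{-1}$. So (4), Step 2 and Lemma 1 give
$$d_{TV}\big(\mathrm{Law}(\mathsf T_n(x)\mid n),\mathrm{Fr}_K\big)\le C|w|+Ce^{-cK}. \tag{22}$$

Now keep the ensemble sizes $n$ fixed, and let $w$ vary in a small complex ball of fixed radius. Put
$$\mathcal R_n(w)=\mathbf E[e^{H_w};\mathcal I],\qquad\mathcal R_\infty(w)=\mathbf E\,e^{H_w(\xi)} .$$
Both functions are analytic. Both are even, by Lemma 3 and invariance under the reflection $Y_0\mapsto-Y_0$, which multiplies $X_{0,k}$ by $(-1)^k$. By (11), $\mathcal R_n/\mathcal R_\infty=1+O(1/K)$ on the whole ball. The Schwarz lemma for even functions yields
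$$\frac{\mathcal R_n(w)}{\mathcal R_\infty(w)}=\frac{\mathcal R_n(0)}{\mathcal R_\infty(0)}+O\Big(\frac{|w|^2}K\Big). \tag{23}$$

The quantity $\mathcal R_n(0)$ factorises. Its band factor is a positive constant plus $O(1/N)$. For its colony factor, (4) and Lemma 1 applied to $\mathrm{Fr}_K$ give
$$\mathfrak g_K\,\mathbf E[e^{H^F};\mathcal I]=c_\beta^KF_K\,(1+O(e^{-cK})).$$
In particular $F_{K+1}/F_K=1+O(1/K)$, by (5) and (11).

Return to the value of $w$ determined by $t$ and $n$. From (4), Step 2 and (23) we get, for $n\in\mathcal D\cap\mathbb Z^{g+1}$,
$$\mathbb P(n)=C_{N,t}\,F_Ke^{\Phi(n)}\,\Pi(n)\Big(1+O\Big(\frac{|w|^2}K+\frac1N\Big)\Big),\qquad\Pi(n)=\mathcal R_\infty(w)\prod_{h\ge1}c_\beta^{-n_h}\mathfrak g_{n_h}. \tag{24}$$
By (5), $\log\Pi$ has bounded oscillation on $\mathcal D$.

**Step 4: the shape of $\Phi$.** From the definition of $w$,
$$|\nabla_\varepsilon^jw|\le C|w|\,\varepsilon_0^{-j}\qquad(j=1,2). \tag{25}$$
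Hence $\varepsilon_0$ times an analytic function of $w$ has gradient $O(1)$ and Hessian $O(1/\varepsilon_0)$ in $\varepsilon$. The perturbation of $V_t$ in (8) has this form. So the same bounds hold for $\ell_1,\dots,\ell_g$, for $\Upsilon(0)$ and for the entropy of the bands.

For the colony, scaling gives
$$\ell_0=\ell+\Upsilon(0)-2\gamma\varepsilon_0\log\varepsilon_0+\varepsilon_0a_1(w),$$
and its entropy is $(\gamma-1)\varepsilon_0\log\varepsilon_0+\varepsilon_0a_2(w)$, with $a_1,a_2$ analytic. Since $\partial\mathcal E_t/\partial\varepsilon_h=\ell_h$, it follows that
$$-\nabla^2\Phi(n)[\mathsf d,\mathsf d]=\beta\gamma\log(N/K)\,\mathsf d_0^2+O(|\mathsf d|^2). \tag{26}$$
The entropy contributes only $O(|\mathsf d|^2/K)$ here.

Take $\varepsilon,\varepsilon'$ of total mass one. Averaging their minimisers shows that the midpoint convexity defect of $\mathcal E_t$ is at least
$$\tfrac14D(\mu_{t,\varepsilon}-\mu_{t,\varepsilon'})\ge c|\varepsilon-\varepsilon'|^2 .$$
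Therefore, for zero-sum $\mathsf d$,
$$-\nabla^2\Phi(n)[\mathsf d,\mathsf d]\ge c|\mathsf d|^2. \tag{27}$$
So $\Phi$ has a unique maximiser $n^*$ on the convex set $\mathcal D$.

To locate it, apply (14) with $\nu$ the colony part of $\mu_{t,\varepsilon}$, and add $D(\nu)=\gamma\varepsilon_0^2\log(1/\varepsilon_0)+O(\varepsilon_0^2)$. Using (13), we find uniformly on $\mathcal D/N$, as $t\to0$,
$$\mathcal E_t(\varepsilon)-\mathcal E^t=(\gamma+o(1))\Lambda\varepsilon_0^2-(\alpha+o(1))t\varepsilon_0+E,\qquad c|u|^2\le E\le C|u|^2 .$$
The oscillation of $N\mathcal S_t$ on $\mathcal D/N$ is $O(Nt\Lambda^2)=o(N^2t^2/\Lambda)$. Thus at the maximiser $\varepsilon_0=(1+o(1))\alpha t/(2\gamma\Lambda)$ and $u=o(t)$. This is the formula for $K^*$ in (b).

It also shows that the window
$$\mathcal W=\Big\{n:\ \sum n_h=N,\ |n-n^*|\le\log N\Big\}$$
lies in the relative interior of $\mathcal D$. On $\mathcal W$ we have $K\asymp Nt/\Lambda$ and $|\varepsilon-\varepsilon^*|\le Ct$. Hence on $\mathcal W$
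$$|w|\le Ct^\gamma\Lambda,\qquad\frac{|w|^2}K+\frac1N\le C\mathfrak e,\qquad\text{where }\ \mathfrak e=\frac{t^{2\gamma-1}\Lambda^3}N. \tag{28}$$

**Step 5: conclusion.** Put $\mathsf d=n-n^*$ and $\mathsf A=\beta\gamma\log(N/K^*)$. Apply (27) to vectors whose zeroth coordinate vanishes, and use (26) for the remaining terms. On $\mathcal W$ this gives
$$-\tfrac12\mathsf A\mathsf d_0^2-C|\mathsf d|^2\le\Phi(n)-\Phi(n^*)\le-\tfrac12(\mathsf A-C)\mathsf d_0^2-c|\mathsf d|^2 .$$
The ratios $F_K/F_{K'}$ are bounded on $\mathcal W$, and are at most $N^C$ on $\mathcal D$.

Let $d_*\le\frac12$ be the distance from $K^*$ to $\mathbb Z$. There is a lattice point with $|\mathsf d_0|=d_*$ and $|\mathsf d|\le C$. Comparison with this point gives
$$\pi(n)\le C\exp\big(-\tfrac12(\mathsf A-C)(\mathsf d_0^2-d_*^2)-c|\mathsf d|^2\big)\qquad(n\in\mathcal W). \tag{29}$$
By (27), $\pi(\mathcal W^c)\le Ce^{-c\log^2N}$. By (24) we have $\mathbb P(n)\le C\pi(n)$ on $\mathcal D$. With (21), both of these bounds therefore hold for $\mathbb P$ as well.

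Summing (29) over $|\mathsf d_0|\ge1$ gives
$$\mathbb P(|K-K^*|\ge1)\le Ce^{-3\mathsf A/8}+Ce^{-c\log^2N}\le Ct^{3\beta\gamma/8}.$$
This completes (b). Part (c) follows from (22) and (28).

Finally, $\mathcal R_\infty$ is even, so $\nabla\log\mathcal R_\infty=O(|w|)$. By (5), (25) and (28),
$$|\log\Pi(n)-\log\Pi(n')|\le C\mathfrak e\,|n-n'|\qquad(n,n'\in\mathcal W).$$
Since $\mathfrak e\log N\to0$, formula (24) becomes
$$\mathbb P(n)=C'_{N,t}\,\pi(n)\big(1+O(\mathfrak e\,(1+|\mathsf d|))\big)\qquad(n\in\mathcal W).$$
By (29), $\sum_{\mathcal W}|\mathsf d|\,\pi(n)\le C$. Summing over $\mathcal W$ gives $C'_{N,t}=1+O(\mathfrak e)$, and then $d_{TV}(\mathrm{Law}(n),\pi)\le C\mathfrak e$. This is (a). ∎
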